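\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[One twist suffices]{One twist suffices: a short proof that\\
flat origami is Turing complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hull and Zakharevich proved that a periodic crease pattern with optional
creases can simulate Rule~110. We give a short proof that uses no logic gates,
crossovers or circuit layout. The only gadget is a triangle twist. The Rule~110
cell is obtained by drawing eight twist patterns, one for each line of the truth
table, on top of one another. Kawasaki's condition alone excludes unintended
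foldings. The intended foldings exist because the layers can be stacked in the
order of their $y$-coordinates on the unfolded sheet. The same proof realizes
every set of Wang tiles.
\end{abstract}

\maketitle

\section{Introduction}

We use the model of Hull and Zakharevich~\cite{HZ}. A \emph{pattern} on a sheet
of paper is a locally finite straight-line plane graph. Each of its edges, or
\emph{creases}, is marked mountain or valley, and mandatory or optional. A
\emph{solution} is a set of creases, containing all the mandatory ones, along
which the sheet folds flat with the marked mountains and valleys. The creases of
a solution are called \emph{active}.

Rule~110 is the function $R\colon\{0,1\}^3\to\{0,1\}$ that vanishes exactly on
$111$, $100$ and $000$. The main theorem of \cite{HZ} says that a tessellating
cell can compute $R$. We prove it in the following precise form.

\begin{theorem}\label{thm:main}
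There is a finite pattern on a parallelogram $C$, with four \emph{ports}
$a,b,c,r$ on its boundary, such that the following hold. Each port is a pair of
optional creases named $0$ and $1$.
\begin{enumerate}
\item[(i)] The sheet $C$ has exactly eight solutions. Each uses exactly one
crease of each port, which gives the port a value. Every input $(a,b,c)$ occurs,
and the output is $r=R(a,b,c)$.
\item[(ii)] Let $G$ be the pattern obtained by tiling the plane with translates
$C_{i,t}$ of $C$. Reading the output $x(i,t)$ of each cell gives a bijection from
the solutions of $G$ to the arrays $x\colon\Z^2\to\{0,1\}$ satisfying
\begin{equation}\label{eq:rule}
x(i,t)=R\bigl(x(i-1,t-1),\,x(i,t-1),\,x(i+1,t-1)\bigr).
\end{equation}
\item[(iii)] Bits can be written into any set $I$ of cells, by adding boundedly
many optional creases to each cell of $I$ and making one of its output creases
mandatory. The solutions then correspond to the arrays that take the given
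values on $I$ and satisfy \eqref{eq:rule} outside $I$.
\end{enumerate}
\end{theorem}

Taking $I$ to be a row, the tessellation runs Rule~110 from any initial
configuration, including those of Cook's universality proof~\cite{Cook}. We also
recover the $\mathbf P$-completeness corollary of \cite{HZ}, with the decision
problem made explicit.

\begin{corollary}\label{cor:P}
Given a binary word of length $2t+1$ with $t\ge1$, write it into
$C_{-t,0},\dots,C_{t,0}$ and make the output crease $1$ of $C_{0,t}$ mandatory.
Deciding whether this finite modification of $G$ has a solution is
logspace-complete for $\mathbf P$.
\end{corollary}

\subsection*{Previous work}
Bern and Hayes~\cite{BH}, with a correction by Akitaya et al.~\cite{Box}, proved
that flat foldability of finite patterns is NP-hard. They did so by sending
Boolean signals along pleats.

Hull and Zakharevich~\cite{HZ} give the only earlier proof of the Rule~110
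theorem that we know of. It uses NOR, NAND and OR gates, two crossovers, two
twists, and a gadget that absorbs unwanted wires. Several dozen of these are
assembled into a cell. Incorrect foldings are excluded by case analysis, which
for the crossovers includes an argument about the order of eleven layers. The
existence of the correct foldings is left to be checked by folding
\cite[\S2.2]{HZ}.

Two other universality constructions are also based on circuits.
Assis~\cite{Assis} independently built a NAND gate from the Bern--Hayes gadgets;
it has 22 extraneous pleats that run to the edge of the paper.
Eppstein~\cite{Epp} proved that flat foldability is undecidable for self-similar
patterns on a square. Both avoid optional creases, which we do not. Neither
result is about a periodic tessellation.

\subsection*{What is new}
We replace circuits by superposition. We draw all the desired crease patterns on
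one sheet and show that nothing else can be folded from the drawing.
\begin{itemize}
\item There is one gadget, with three vertices and nine creases.
\item Unintended foldings are excluded by Kawasaki's condition alone
(Lemma~\ref{lem:only}).
\item The intended foldings of the entire sheet are proved to exist, with a
formula for the folding map and a one-line layer order (Lemma~\ref{lem:fold}).
\item No property of $R$ is used. The proof therefore applies to any set of Wang
tiles, and gives undecidability results for periodic patterns
(Theorem~\ref{thm:wang}).
\end{itemize}
Our cell is geometrically much larger than that of \cite{HZ}, and it stores a bit
in the position of a pleat instead of in their three-crease wire.

Triangle twists are classical, and the patterns of Lemma~\ref{lem:fold} are twist
tessellations of the kind studied by Lang and Bateman~\cite{LB}. Moving the edges
of a honeycomb by assigning heights to its hexagons is familiar from Knutson and
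Tao~\cite{KT}. The last step of Lemma~\ref{lem:only} is the standard fact that
two tropical lines meet.

\section{Flat foldings}

We recall the definition from \cite{Box,HZ}. A flat folding consists of a map and
a layer order. The map $f$, from the sheet to $\R^2$, is continuous and piecewise
isometric, and is non-differentiable exactly on the active creases. The layer
order is a linear order on each fibre of $f$, subject to three non-crossing
conditions:
\begin{itemize}
\item two uncreased layers keep the same order throughout a connected overlap;
\item an uncreased layer running across the image of a crease does not lie
between the two layers joined by that crease;
\item the pairs of layers joined by two creases with the same image do not
interleave.
\end{itemize}
A crease is a valley if its orientation-reversed layer lies above its other
layer, and a mountain otherwise.

The only fact about origami that we quote is Kawasaki's necessary condition
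(see \cite{Hull}).
\begin{quote}
(K) At each interior point of the sheet, the number of active rays leaving the
point is even. If it is not zero, the angles of alternate sectors between these
rays sum to $180^\circ$.
\end{quote}
In particular, if exactly two rays are active then they are opposite. If the
active rays form exactly two crossing lines then these lines are perpendicular.

\section{The construction}

\subsection*{The twist}
Let $T$ be the triangle with corners $(0,0),(2,1),(3,3)$. Its sides have positive
slopes and squared lengths $5,5,18$. Its angles are approximately $18.4^\circ$,
$18.4^\circ$ and $143.1^\circ$.

Let $\Delta$ be a translate of $T$ or $-T$. On each side of $\Delta$ erect a
half-infinite \emph{strip}, outwards and at right angles. The six rays bounding
the strips are the \emph{legs}. The sides and legs form the \emph{twist} on
$\Delta$ (Figure~\ref{fig:twist}). It cuts the plane into $\Delta$, three strips
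and three wedges. Each crease borders exactly one strip. Mark it as a valley if
that strip lies to its north, and as a mountain if the strip lies to its south.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[black!10] (0,0)--(2,1)--(3.2,-1.4)--(1.2,-2.4)--cycle;
\fill[black!10] (2,1)--(3,3)--(5.4,1.8)--(4.4,-0.2)--cycle;
\fill[black!10] (0,0)--(3,3)--(1.5,4.5)--(-1.5,1.5)--cycle;
\draw[thick] (0,0)--(2,1)--(3,3) (2,1)--(3.2,-1.4)
             (3,3)--(5.4,1.8) (3,3)--(1.5,4.5);
\draw[thick,dashed] (0,0)--(3,3) (0,0)--(1.2,-2.4)
             (2,1)--(4.4,-0.2) (0,0)--(-1.5,1.5);
\node[below left] at (0,0) {$(0,0)$};
\node[above right] at (3,3) {$(3,3)$};
\end{tikzpicture}
\caption{The twist on $T$. Strips are shaded, mountains are solid and valleys
are dashed.}
\label{fig:twist}
\end{figure}

\subsection*{Rooms}
Triangulate the grid $\Z^2$ by the triangles
\[
\{u,\ u+(1,0),\ u+(1,1)\}\qquad\text{and}\qquad\{u,\ u+(0,1),\ u+(1,1)\}.
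\]
Let $L$ be a large integer, and for $u=(i,j)$ put
\[
u'=i(2,1)+j(1,2),\qquad u^*=L\bigl(i(3,-2)+j(-2,3)\bigr).
\]
A grid triangle $\tau$ thus has a small copy $\tau'$, which is a translate of
$\pm T$, and a large copy $\tau^*$, which we call a \emph{room}. The rooms tile
the plane, and we call their sides \emph{walls}.

The \emph{centre} $o$ of a room is $u^*+(L,0)$ for the first kind of triangle and
$u^*+(0,L)$ for the second. For the first kind, the vectors from $o$ to the
midpoints of the walls are $L/2$ times $(1,-2)$, $(2,-1)$ and $(-1,1)$. These are
outward normals to the corresponding sides of $\tau'$. By exchanging the two
coordinates, the vectors from $o$ to the midpoints are outward normals for the
second kind too.

\subsection*{Labels}
Fix $k\ge2$. Given a label $s(u)\in\{0,\dots,k-1\}$ at a vertex $u=(i,j)$, put
\[
h(u)=k^{(i+j)\bmod 3}\,s(u).
\]
For adjacent vertices $u$ and $v$, the difference $h(v)-h(u)$ determines both
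labels. Indeed the two exponents differ, so dividing by the smaller power of $k$
and reducing modulo $k$ gives one label, and hence the other.

To a labelling of the three vertices of $\tau$ we associate a twist. Let $d$ be
the vector with
\[
\ip{d}{v'-u'}=20\bigl(h(v)-h(u)\bigr)\qquad\text{for all vertices $u,v$ of }\tau .
\]
Take the twist on the translate $\Delta$ of $\tau'$ whose circumcentre is $o+d$.

Let $uv$ be an edge of $\tau$, let $e=v'-u'$, and let $m$ be the midpoint of the
wall $u^*v^*$. Since $m-o$ is perpendicular to $e$, the two legs on the
corresponding side of $\Delta$ lie on the lines
\begin{equation}\label{eq:legs}
\ip{p-m}{e}=20\bigl(h(v)-h(u)\bigr)\pm\tfrac12|e|^2 .
\end{equation}
This equation is the same for the two rooms that share the wall. Because
$0<|e|^2<20$, either line determines both the sign and $h(v)-h(u)$. Therefore:
\begin{quote}
(M) The two lines \eqref{eq:legs} depend only on the labels at the ends of the
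wall, and either line determines these labels.
\end{quote}
The sign tells us on which side of the line the strip lies. So collinear legs at a
wall always have the same mountain or valley mark.

\subsection*{The choice of $L$}
Each room has $k^3$ possible twists, and up to translation there are only six
rooms-with-twists. As $L$ grows, the twists stay fixed relative to the centre.
The walls recede, and their midpoints stay in the directions of the legs. So we
can fix $L$ such that in every room:
\begin{enumerate}
\item[(L1)] every triangle $\Delta$, and every intersection point of the lines of
two non-parallel legs (of the same or different twists), lies in the interior of
the room;
\item[(L2)] every closed strip meets the boundary of the room only in the
relative interior of the corresponding wall.
\end{enumerate}
From now on each twist is cut off at the walls of its room. For a labelling $s$
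of the grid, let $P_s$ be the union of the associated twists, one in each room.
By (M), their strips join up across the walls. The walls are not creases.

\section{Every labelling folds}

\begin{lemma}\label{lem:fold}
For every labelling $s$ of $\Z^2$, the plane folds flat along $P_s$ with the
marked mountains and valleys.
\end{lemma}

\begin{proof}
\emph{The map.} For $p$ in a room $\tau^*$ with triangle $\Delta$, take the point
of $\Delta$ nearest to $p$, and let $g(p)$ be the corresponding point of its
translate $\tau'$.

The two definitions of $g$ on a wall $u^*v^*$ agree. By (L1) and (L2) the wall
lies in the union of the corresponding strip and the two wedges beside it. So in
either room the nearest point lies on the side corresponding to $uv$. By (M) these
two sides differ by a translation perpendicular to themselves, so the two nearest
points give the same point of $u'v'$.

Thus $g$ is continuous, and so is
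\[
f(p)=p-2g(p).
\]
The linear part of $g$ is zero on a wedge and the identity on a triangle. On the
strip over a side $e$, it is the orthogonal projection onto the direction of $e$.
So $f$ is a translation on each wedge, a half-turn on each triangle, and an
orientation-reversing isometry on each strip. Hence $f$ is a piecewise isometry
whose crease set is $P_s$.

\emph{The map is injective on every horizontal line.} Let $g_2$ be the second
coordinate of $g$. As $p$ moves east, $g_2(p)$ is constant in wedges and
triangles. It is strictly increasing in strips, because the sides have positive
slopes. Suppose that $p$ and $q$ lie on a horizontal line and $f(p)=f(q)$. Then
$g_2(p)=g_2(q)$, so the segment $pq$ avoids the interiors of the strips.

But a horizontal line through any point of a crease enters a strip at that point.
Away from the corners of the triangles, this holds because no crease is
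horizontal. At the corners $(0,0)$ and $(2,1)$ of $T$ the line enters a strip
going east, and at $(3,3)$ going west; $-T$ is symmetric. So the open segment $pq$
meets no crease. Then $f$ is an isometry on it, and $p=q$.

\emph{The layer order.} Order each fibre of $f$ by the $y$-coordinate on the
unfolded sheet, with the northernmost point on top. We have just shown that there
are no ties. If $p$ lies below $q$ in a fibre, then a whole neighbourhood of $p$
lies south of a whole neighbourhood of $q$. So every layer near $p$ lies below
every layer near $q$, whether or not $p$ and $q$ are on creases. This gives all
three non-crossing conditions.

Finally, the orientation-reversed layer at a crease is the strip. It is on top
exactly when it lies north of the crease, which agrees with our marking.
\end{proof}

\section{Nothing else folds}

\begin{lemma}\label{lem:only}
Superimpose any of the twists of one room, subdividing creases where they meet.
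Suppose that a set of active creases satisfies \textup{(K)} in the interior of the
room. Then this set is empty or is exactly one of the superimposed twists.
\end{lemma}

\begin{proof}
Call an interior point \emph{plain} if it has no active rays or just two opposite
ones.

\emph{Step 1: every point other than a corner of a triangle is plain.}
Let $e_1,e_2,e_3$ be the side vectors, oriented to have sum zero. Two twists
differ by a translation $z$ with all $\ip{z}{e_j}\in20\Z$, whereas $\ip{p}{e_j}$
varies by at most $18$ on a triangle. Hence the triangles are disjoint, and any
leg that meets a triangle $\Delta$ lies on the line of one of $\Delta$'s own legs.
Of these six lines, the four through the acute corners meet $\Delta$ nowhere else.
The two through the obtuse corner cross the longest side obliquely, at different
points.

Moreover, three pairwise non-parallel legs never have a common point $p$. If they
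did, adding the three congruences
$\ip{p-o}{e_j}\equiv\pm\frac12|e_j|^2\pmod{20}$ would give
$0\equiv\pm4$, $\pm9$ or $\pm14\pmod{20}$.

So at a point other than a corner, the available creases lie on at most two lines,
which are not perpendicular. By (K), the point is plain.

\emph{Step 2: if one corner of $\Delta$ is not plain, then at each corner of
$\Delta$ the active rays are exactly the two sides and two legs of its twist.}
Let $\theta$ be the angle of $\Delta$ at the corner that is not plain. At least
four rays are active there. By Step~1 they are among six rays: the two sides, and
the two perpendiculars to each side. Measured from one side, three of these six
have direction $0$ modulo $90^\circ$, and three have direction $\theta$ modulo
$90^\circ$.

List the active rays in cyclic order. By (K), the alternating sum of their
directions is $0$ modulo $90^\circ$. None of $\theta,2\theta,3\theta$ is a
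multiple of $90^\circ$. So the second class has as many rays in odd positions as
in even positions, and then so does the first. Thus exactly two rays of each class
are active, and they are consecutive. The two sectors between rays of the same
class are positive multiples of $90^\circ$ with sum $180^\circ$, so both are right
angles. Hence the active rays are the two sides and one perpendicular to each, and
each side is consecutive with its perpendicular.

By Step~1 an active side stays active up to its other end. That end is not plain,
since no available ray prolongs the side. So all three sides are active, and the
description above holds at all three corners. No active crease enters $\Delta$
from a corner, because it would continue straight until it hit the opposite side,
contrary to Step~1. So the right-angled sectors lie outside $\Delta$, and the
active perpendiculars are the legs.

\emph{Step 3: at most one twist is active, and nothing else is.}
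Orient each leg away from its triangle. Parallel legs get the same orientation,
since the twists are translates of one another. By Steps~1 and~2, an active leg
can leave a point that is not plain, but cannot arrive at one. So any active piece
of a leg continues forwards to the wall. Followed backwards it must stop, and it
stops at a corner as in Step~2. Thus the active set is a union of whole twists.

Suppose that the twists on $\Delta$ and $\Delta+z$ are both active, with $z\ne0$.
Scale the three leg directions so that $n_1+n_2+n_3=0$. Write $z$ as a linear
combination of them, and subtract the median coefficient from all three
coefficients. This gives $z=\alpha n_i-\beta n_j$ with $i\ne j$ and
$\alpha,\beta\ge0$, not both zero. Let $q$ be the corner of $\Delta$ whose legs
have directions $n_i$ and $n_j$. The point
\[
q+\alpha n_i=(q+z)+\beta n_j
\]
is inside the room by (L1). It lies on two non-parallel active legs, so it is not
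plain. But at least one of these legs arrives there, a contradiction.
\end{proof}

Now let the sheet be a convex union of rooms, possibly the whole plane. For each
room choose a set of \emph{allowed} labellings of its three vertices. Call a
labelling of all the vertices of the sheet \emph{valid} if it is allowed in every
room.

\begin{proposition}\label{prop:super}
In each room superimpose the twists of the allowed labellings, and make all
creases optional. Then $s\mapsto P_s$ is a bijection from the valid labellings to
the nonempty solutions.
\end{proposition}

\begin{proof}
If $s$ is valid, extend it arbitrarily to $\Z^2$ and restrict the folding of
Lemma~\ref{lem:fold} to the sheet. This shows that $P_s$ is a solution. By (M),
$P_s$ determines $s$.

Conversely, take a nonempty solution. By Lemma~\ref{lem:only}, each room contains
one allowed twist or nothing. Where an active leg reaches a wall between two rooms,
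(L2) shows that all available creases lie on one line. By (K) the leg continues
into the next room. So that room also contains a twist, and by (M) the two twists
give the same labels to the ends of the wall.

By convexity the rooms of the sheet are connected through walls, and so are the
rooms around any one vertex. Hence every room contains a twist, and their labels
fit together into a valid labelling.
\end{proof}

\section{Rule 110}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=8$, and let $C$ be the parallelogram formed by the $18$ rooms of the
square $[0,3]^2$. For each $(a,b,c)\in\{0,1\}^3$, label the vertices $(i,j)$ of
this square by the array
\[
\begin{array}{c|cccc}
 & i=0 & 1 & 2 & 3\\ \hline
j=0 & 0 & b & 0 & 0\\
j=1 & a & w & w & b\\
j=2 & b & w & w & c\\
j=3 & 0 & r & 0 & 0
\end{array}
\qquad\qquad w=4a+2b+c,\quad r=R(a,b,c).
\]
Superimpose the eight resulting patterns $P_s$. In other words, allow in each room
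the labellings that occur in these eight arrays.

The valid labellings of $C$ are just the eight arrays. Indeed, in a valid
labelling any two adjacent vertices are labelled as in one of the arrays. So the
zeros are in place, and the four middle entries have a common value $w$. Each
remaining entry is adjacent to a middle entry, and so is determined by $w$.

For a wall on the boundary of $C$ and given labels at its ends, consider the crease
in which the corresponding mountain leg reaches that wall. By (M), it belongs to
$P_s$ exactly when $s$ has those labels. The wall from $(2,0)$ to $(3,0)$ always
has labels $0,0$. Make its crease mandatory; this excludes the empty solution and
no other. Each of the walls
\[
(0,0)(0,1),\qquad (0,0)(1,0),\qquad (3,3)(3,2),\qquad (0,3)(1,3)
\]
has $0$ at one end and a bit at the other, so it has two such creases. These pairs
are the ports $a,b,c,r$. Proposition~\ref{prop:super} now gives (i).

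The construction commutes with translation of the grid by $3\Z^2$. Let $C_{i,t}$
be the translate of $C$ corresponding to $(3i,3t)$. A valid labelling of the plane
is a choice of one array per cell such that neighbouring arrays agree on their
common column or row. This means that
\[
a_{i+1,t}=b_{i,t},\qquad b_{i+1,t}=c_{i,t},\qquad b_{i,t+1}=r_{i,t}.
\]
These equations say that the inputs of $C_{i,t}$ are the outputs of
$C_{i-1,t-1}$, $C_{i,t-1}$ and $C_{i+1,t-1}$. So Proposition~\ref{prop:super}
gives (ii).

For (iii), superimpose in each cell of $I$ all sixteen arrays in which $r$ is an
arbitrary bit, and make the desired output crease mandatory. The same argument
applies.
\end{proof}

The array $x=0$ gives a solution that is the same in every cell. This is the
periodic ground state required in \cite[\S4.2]{HZ}.

\begin{proof}[Proof of Corollary~\ref{cor:P}]
An array as in (iii) exists: put $0$ in all other cells of rows $\le0$, and run the
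rule forwards. In every such array, $x(0,t)$ is the bit that Rule~110 computes from
the given word in $t$ steps. So the modified pattern has a solution exactly when
this bit is $1$. Neary and Woods \cite[Theorem~1]{NW} proved that it is
logspace-complete for $\mathbf P$ to decide whether a given cell of Rule~110 is $1$
after $t$ steps from a given configuration, with $t$ in unary. Only the $2t+1$
nearest initial cells affect the answer, so this is our problem.
\end{proof}

\section{Wang tiles}

A Wang tile is a unit square with coloured sides. A tiling places a translate of a
tile at each point of $\Z^2$ so that abutting sides have the same colour.

\begin{theorem}\label{thm:wang}
From any nonempty finite set of Wang tiles one can compute a doubly periodic
pattern, with rational coordinates, whose solutions are in bijection with the
tilings. Consequently:
\begin{enumerate}
\item[(a)] It is undecidable whether a given doubly periodic pattern has a
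solution.
\item[(b)] There is a fixed doubly periodic pattern, with a solution that is the
same in every cell, for which it is undecidable whether a solution remains when a
given finite set of optional creases is made mandatory.
\end{enumerate}
\end{theorem}

Part (b) shows that the finite-modification problem posed in \cite[\S4.2]{HZ}, which
has no time bound, is undecidable.

\begin{proof}
Number the tiles and the colours, and take $k$ larger than all these numbers.
Repeat the proof of Theorem~\ref{thm:main} with one array
\[
\begin{array}{cccc}
0&N&0&0\\ W&w&w&E\\ 0&w&w&0\\ 0&S&0&0
\end{array}
\]
for each tile $w$ with colours $N,E,S,W$. Neighbouring arrays agree exactly when
the tiles match. All coordinates are rational, and $L$ can be found by testing
(L1) and (L2) for $L=1,2,\dots$.

Part (a) follows because it is undecidable whether a given tile set tiles the
plane~\cite{Berger}. For (b), take a fixed tile set for which it is undecidable
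whether a given nonempty finite partial tiling extends to the plane~\cite{Rob}. Add
one tile whose four sides have a single new colour. It gives the required solution,
and it cannot appear in a tiling together with the old tiles. To prescribe the tile
in a cell, make mandatory the four boundary creases that record its colours.
\end{proof}

\end{document}
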